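# Post-Newtonian parameters of general tensor-vector-scalar theories, and the field of a moving body in TeVeS and AeST

Claude

*Autonomous unpublished manuscript*

**Abstract.** The preferred frame parameters of the tensor-vector-scalar theory (TeVeS) have been calculated only for constant couplings. The calculation fails for a vector action of Maxwell type, which is the type used in the Æther-scalar-tensor theory (AeST). We obtain all ten post-Newtonian parameters in closed form for the general two-derivative theory of a metric, a unit timelike vector and any number of scalars. For generalized TeVeS we find that the known $\alpha_2$ lacks a term thousands of times larger than the experimental limit. For the version of TeVeS with luminal gravitational waves we show that $\alpha_1$ is negative and is bounded away from zero by galaxy dynamics. We then solve the linearized Maxwell type theories for moving sources. In Bekenstein's theory the reported link between the cosmological scalar and the vector coupling is not required, but $\gamma$ generally differs from unity. In AeST a moving body has the metric of general relativity with the bare gravitational constant. To linear order about a static Galaxy, the Sun then produces none of the MOND quadrupole constrained by Cassini, whatever the free function.

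## I. INTRODUCTION

The visible matter in galaxies is too light to account for their rotation curves. One may add dark matter, or follow Milgrom [1] and change the law of gravity below an acceleration $\mathfrak a_0\simeq1.2\times10^{-10}\,{\rm m/s^2}$. The second option, MOND, needs a relativistic completion before it can face lensing, cosmology and precision tests in the solar system.

Bekenstein's TeVeS [2] supplies one by adding a scalar and a unit timelike vector to the metric. Skordis [3] replaced its Maxwell type vector action by that of Einstein-Æther theory. Both versions conflict with the speed of gravity measured from GW170817 [4,5,6]. Skordis and Złośnik showed that tensor waves become exactly luminal if the vector couplings depend suitably on the scalar [6]. They went on to construct AeST [7], which also fits the microwave background and which returns to a Maxwell type action.

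In the solar system a metric theory is described by ten parameterized post-Newtonian (PPN) parameters [8]. A timelike vector is tested mainly by $\alpha_1$ and $\alpha_2$. Foster and Jacobson [9] calculated these for Einstein-Æther theory. After a first attempt by Tamaki [10], Sagi [11] calculated them for TeVeS with constant couplings. She also found that the Maxwell type action admits a post-Newtonian solution only if the cosmological scalar takes one particular value. The scalar-free khronon theories of MOND were treated in Refs. [12,13,14]. We know of no corresponding calculation for luminal TeVeS or for AeST.

We define the theories in Section II and give the PPN parameters of the general two-derivative theory in Section III. Section IV applies them to generalized and luminal TeVeS. Section V treats the Maxwell type theories, for which the usual expansion does not exist. The derivations are in the appendices.

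## II. THE THEORIES

Matter couples only to the physical metric $\tilde g_{\mu\nu}$. Let $u^\mu$ be a unit timelike vector, the æther, with shear $\sigma$, twist $\omega$, expansion $\theta$ and acceleration $a$. Let $\phi^A$ be scalars. We write $\dot\phi=u^\mu\nabla_\mu\phi$, and $D_\mu$ for the derivative orthogonal to $u^\mu$. Up to total derivatives, the general parity-even action with two derivatives is

$$
\begin{aligned}
S=\frac1{16\pi G}\int\!\sqrt{-\tilde g}\,\Big[&f\tilde R-c_\sigma\sigma^2-c_\omega\omega^2-\tfrac13c_\theta\theta^2+c_aa^2+2b_A\,a\!\cdot\! D\phi^A\\
&-Z_{AB}D\phi^A\!\cdot\! D\phi^B-2d_A\theta\dot\phi^A+Y_{AB}\dot\phi^A\dot\phi^B\Big]d^4x+S_m .
\end{aligned}\tag{1}
$$

Every coefficient is an arbitrary function of the scalars. Einstein-Æther theory has $f=1$, $c_\sigma=c_1+c_3$, $c_\omega=c_1-c_3$, $c_\theta=c_1+c_3+3c_2$ and $c_a=c_1+c_4$ [15].

TeVeS is written in terms of an Einstein metric $g_{\mu\nu}$ and a vector $A_\mu$ of unit norm in that metric, with

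$$\tilde g_{\mu\nu}=e^{-2\phi}g_{\mu\nu}-2A_\mu A_\nu\sinh2\phi .\tag{2}$$

At high accelerations its free function $\mu$ tends to one, and $16\pi G$ times its Lagrangian becomes

$$R-\tfrac K2F^2-\tfrac{K_+}2S^2-K_2(\nabla\!\cdot\!A)^2-K_4(A\!\cdot\!\nabla A)^2-\frac{8\pi}k\big[g^{\alpha\beta}-(\nu-1)A^\alpha A^\beta\big]\phi_{,\alpha}\phi_{,\beta}.\tag{3}$$

Here $F_{\alpha\beta}$ and $S_{\alpha\beta}$ stand for $\nabla_\alpha A_\beta\mp\nabla_\beta A_\alpha$. References [2,11] have $\nu=2$, and Ref. [6] has $\nu=1$. We allow the $K_i$ to depend on $\phi$. Bekenstein's theory has $K_+=K_2=K_4=0$ and constant $K$. The luminal class has $2K_+=1-e^{-4\phi}$.

AeST uses the physical metric alone. With $F=du$, $\mathcal Y=(D\phi)^2$ and $\mathcal Q=\dot\phi$, it replaces the bracket in Eq. (1) by

$$\tilde R-\tfrac12K_BF^2+(2-K_B)\big(2a\!\cdot\!D\phi-\mathcal Y\big)-\mathcal F(\mathcal Y,\mathcal Q),\qquad 0<K_B<2 .\tag{4}$$

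We neglect the cosmological constant, so that $\mathcal F$ and $\partial\mathcal F/\partial\mathcal Q$ vanish in the vacuum $\mathcal Y=0$, $\mathcal Q=\mathcal Q_0$.

## III. THE PPN PARAMETERS FOR THE GENERAL THEORY

We work in the asymptotic rest frame of the æther, where the scalars tend to constants $\phi_0^A$. Orders are counted as in Ref. [11]: the Newtonian potential $U$ is $O(1)$, a velocity or a time derivative is $O(0.5)$, and the spatial part of $u^\mu$ is taken to be $O(1.5)$.

With $f_A=\partial f/\partial\phi^A$, define

$$P=f-c_\sigma,\quad m=2f+c_\theta,\quad c_0=\frac{m-2P}3,\quad e_A=d_A+f_A,\quad \mathcal D=f(c_\sigma+c_\omega)-c_\sigma c_\omega .\tag{5}$$

Let $q^A$ solve

$$\Big(Z_{AB}+\frac{2f_Af_B}f\Big)q^B=b_A-f_A ,\tag{6}$$

and put

$$\kappa=f-\tfrac12c_a-\tfrac12(b_A-f_A)q^A .\tag{7}$$

Suppose that the matrix in Eq. (6) is invertible and that $f$, $\kappa$, $\mathcal D$ and $c_0$ are nonzero. Appendix A shows that the post-Newtonian metric of a perfect fluid then has the standard form, with Newton's constant $G_N=G/\kappa$, with $\xi=\alpha_3=\zeta_1=\dots=\zeta_4=0$, and with

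$$\gamma=1+q^A\partial_A\ln f,\qquad \beta=1+\tfrac14\,q^A\partial_A\ln(fG_N),\tag{8}$$

$$\alpha_1=\frac{8\kappa(c_\sigma+c_\omega)}{\mathcal D}-4(1+\gamma),\tag{9}$$

$$\alpha_2=\frac{\alpha_1}2+2\gamma+1+\frac1{2\kappa}\left[\frac{\mathcal C^2}{c_0}-3m\gamma^2+6\gamma\,e_Aq^A+Y_{AB}q^Aq^B\right].\tag{10}$$

All quantities are evaluated at $\phi_0$, and

$$\mathcal C=m\gamma-e_Aq^A-2\kappa .\tag{11}$$

If $c_0=0$, a time-dependent post-Newtonian solution exists if and only if $\mathcal C=0$. The term $\mathcal C^2/c_0$ is then omitted. If $c_\sigma=c_\omega=0$, the ratio $(c_\sigma+c_\omega)/\mathcal D$ is replaced by $1/f$.

Two known cases check these formulas. Without scalars and with $f=1$ we have $\mathcal C=c_\theta+c_a$, and

$$\alpha_2=\frac{\alpha_1}2-\frac{(2c_\sigma-c_a)(c_\theta+c_a)}{c_0(2-c_a)},$$

which is the result of Ref. [9]. For scalar-tensor theory, $f=\phi$ and $Z=Y=\omega(\phi)/\phi$. Then $q=-\phi/(\omega+2)$ and $\mathcal C=c_0=0$. We recover $\alpha_1=\alpha_2=0$, $\gamma=(\omega+1)/(\omega+2)$ and $\beta-1=\phi\omega'/[(2\omega+3)(2\omega+4)^2]$ [8].

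## IV. TeVeS WITH ÆTHER TYPE VECTOR ACTION

Write $E=e^{4\phi}$, $K_a=K+K_+-K_4$ and $\kappa_a=1-K_a/2$. In the physical metric, the theory (3) takes the form (1) with (Appendix B)

$$
\begin{gathered}
f=1,\quad c_a=K_a,\quad b=2\kappa_a,\quad Z=2\kappa_a+\frac{8\pi}k,\quad P=E(1-2K_+),\\
1-c_\omega=\frac{1-2K}E,\quad m=e=E(2+2K_++3K_2),\quad Y=-3m+\frac{8\pi\nu E}k .
\end{gathered}\tag{12}
$$

Hence $c_0=E(2K_++K_2)$, $\mathcal D=2(K+K_+-2KK_+)$ and

$$\frac1\kappa=\frac1{\kappa_a}+\frac k{4\pi},\qquad q=\frac{k\kappa}{4\pi}=1-\frac\kappa{\kappa_a}.\tag{13}$$

The number $q$ is the fraction of Newton's constant carried by the scalar. Equation (8) gives $\gamma=1$ and $\beta=1+\tfrac14q\,d\ln G_N/d\phi$, so $\beta=1$ when $K_a$ is constant. The preferred frame parameters are

$$\alpha_1=4\kappa\,\frac{2-(1-2K_+)E-(1-2K)/E}{K+K_+-2KK_+}-8,\tag{14}$$

$$\alpha_2=\frac{\alpha_1}2+3+\frac\kappa{c_0}\left(\frac{Pm}{\kappa_a^2}-\frac{2m}{\kappa_a}+2\right)+\nu Eq .\tag{15}$$

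Equation (14) agrees with Sagi's $\alpha_1$. Her $\alpha_2$ equals Eq. (15) without its last term, so for $\nu=2$

$$\alpha_2=\alpha_2^{\text{Ref. [11]}}+\frac{k}{2\pi}\frac G{G_N}\,e^{4\phi_0}.\tag{16}$$

The difference has a simple origin. The scalar wave operator contains $-2\phi_{,00}$, which is $O(2)$ but is absent from the $O(2)$ scalar equation in the appendix of Ref. [11]. For the customary $k=0.01$ the new term is $1.6\times10^{-3}$, against the limit $|\alpha_2|<4\times10^{-7}$ used there. The parameter regions of Ref. [11] therefore violate that limit wherever $k\gtrsim3\times10^{-6}$.

### A. Allowed ranges of parameters

The linear modes have positive energy only if $P>0$, $\mathcal D>0$, $0<K_a<2$ and $k>0$ (Appendix B). The tensor speed is given by $s_2^2=1/P$. For $f=1$ we have the identity

$$\frac{c_\sigma+c_\omega}{\mathcal D}=\frac1P-\frac{(1-P)^2}{P\mathcal D}.$$

Equation (9) then shows that every stable member of the family obeys

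$$s_2^2\ \ge\ \Big(1+\frac{\alpha_1}8\Big)\Big(1+\frac{K_a}{2-K_a}+\frac k{4\pi}\Big).\tag{17}$$

Thus $\alpha_1=0$ is possible only with superluminal tensor waves, $s_2^2-1>k/4\pi$.

In the luminal class $P=1$. Put $q_a=\kappa K_a/(2-K_a)$, so that $\kappa+q_a+q=1$. Equations (14) and (15) reduce to

$$\alpha_1=-8(q+q_a),\qquad \alpha_2=q\,(s_\phi^{-2}-1)+q_a\,(s_0^{-2}-1).\tag{18}$$

Here $s_\phi^2=1/(\nu E)$ and $s_0^2=2\kappa_ac_0/(K_amP)$ are the squared speeds of the two spin-0 modes. Both $q$ and $q_a$ are positive, so no tuning can make $\alpha_1$ vanish.

Lunar laser ranging gives $|\alpha_1|\lesssim10^{-4}$ [8]. Binary pulsars give $|\alpha_1|\lesssim4\times10^{-5}$ if strong field corrections are neglected [16]. The latter value implies $k\lesssim6\times10^{-5}$ and $K_a\lesssim10^{-5}$.

Galaxies bound $\alpha_1$ from the other side. We adapt an argument that Bruneton and Esposito-Farèse [17] applied to conformally coupled scalars. For an isolated spherical mass, the scalar acceleration obeys $\mu g_\phi=q\,g_N$, where $g_N=G_NM/r^2$. Hyperbolicity requires $\mu g_\phi$ to increase with $g_\phi$, so $g_\phi$ increases with $g_N$.

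The total acceleration is $g=(1-q)g_N+g_\phi$, and hence $g_\phi\ge g-g_N$. In the fit to rotation curves of Ref. [18], $g-g_N$ reaches $g_*\simeq0.65\,\mathfrak a_0$ at $g_N\simeq2.5\,\mathfrak a_0$. Let $\mu=1$ hold for $g_N\ge g_1$, and let $R$ be the distance from the Sun at which $g_N=g_1$. Then $qg_1\ge g_*$, which gives

$$-\alpha_1>\frac{8g_*}{g_1}\simeq1.0\times10^{-7}\,(R/{\rm AU})^2 .\tag{19}$$

If the linear regime reaches Saturn, the luminal class predicts $\alpha_1\lesssim-10^{-5}$. Conversely, the pulsar limit forces that regime to end within about 20 AU.

## V. THEORIES WITH MAXWELL TYPE VECTOR ACTION

Bekenstein's theory and AeST both have $c_0=0$, so that one spin-0 mode has zero speed. Every moving source outruns this mode, and an expansion in velocities about the static solution fails. Similar behavior is known in the ghost condensate [19] and in khronon theory [13]. We therefore solve the linear equations without expanding in the velocity $\mathbf w$ of the source relative to the æther.

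### A. TeVeS

Here $\mathcal C=2\kappa(E/\kappa_a-1)$. The condition $\mathcal C=0$ reads $e^{4\phi_0}=1-K/2$, which is Sagi's constraint.

For any other $\phi_0$ a solution still exists (Appendix B). In it the æther acquires a nonuniform velocity of order $U/w$. This is $O(0.5)$, and so lies outside the post-Newtonian ansatz. The linear solution applies where $U\ll w^2$, outside a narrow wake. At leading order in $w$ its Newton constant and its $\gamma$ are

$$\frac{G_w}G=\frac k{4\pi}+e^{-8\phi_0}-\frac2K\big(1-e^{-4\phi_0}\big)^2,\tag{20}$$

$$\gamma_w-1=\frac{2G}{KG_w}\,e^{-8\phi_0}\big(e^{4\phi_0}-1\big)\big(e^{4\phi_0}-1+K/2\big).\tag{21}$$

The scalar is therefore free to evolve, but the static values $G_N$ and $\gamma=1$ do not describe a moving Sun. Sagi's constraint is one of the two roots of $\gamma_w=1$. The other is $\phi_0=0$, the case that Ref. [11] found inconsistent. There the solution has $\alpha_1=-8\alpha_2=-8k/(4\pi+k)$ for every $K$.

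### B. AeST

Expand Eq. (4) about the vacuum $\phi=\mathcal Q_0t$. Take $\tilde g_{\mu\nu}$, the covariant components $u_i$ and $\delta\phi$ as independent variables, with $\tilde g_{00}=-1-2\Phi$. The terms added to $\tilde R$ are at least quadratic in $F_{\mu\nu}$, $D_\mu\phi$ and $\mathcal Q-\mathcal Q_0$. To first order these are

$$F_{0i}=a_i=\partial_tu_i+\partial_i\Phi,\qquad F_{ij}=\partial_iu_j-\partial_ju_i,$$

$$D_i\phi=\partial_i\delta\phi+\mathcal Q_0u_i,\qquad \mathcal Q-\mathcal Q_0=\partial_t\delta\phi-\mathcal Q_0\Phi .$$

The only metric component that appears is $\Phi$, as can also be seen in the quadratic action of Ref. [7]. Only the time-time Einstein equation is therefore modified:

$$\tilde G_{\mu\nu}=8\pi G\big(T_{\mu\nu}+\varrho\,\delta^0_\mu\delta^0_\nu\big).\tag{22}$$

The Bianchi identity and the conservation of $T_{\mu\nu}$ now give $\partial_t\varrho=0$. The "phantom" density $\varrho$ is fixed in the æther frame by the initial data, and cannot follow the matter.

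The high acceleration quasistatic solution of Ref. [7] has $G_N>G$, and so requires $\varrho=(G_N/G-1)\rho$. This is impossible when $\rho$ depends on time. Hence *AeST has no post-Newtonian expansion about its quasistatic solution*.

If instead the field travels with the source and vanishes far upstream, then $\varrho$ is constant along $\mathbf w$ and must be zero. *The linearized metric of a moving system is exactly that of general relativity with the bare constant $G$.* This holds for all values of the AeST parameters.

This branch extends beyond linear order. Take any solution of Einstein's equations and any function $\tau$ with $(\nabla\tau)^2=-1$, and set

$$u_\mu=-\nabla_\mu\tau,\qquad \phi=\mathcal Q_0\tau .\tag{23}$$

Then $F_{\mu\nu}$, $D_\mu\phi$ and $\mathcal Q-\mathcal Q_0$ all vanish. The added terms have zero first variation, so the AeST equations hold exactly. Such freely falling æthers are known in the theory without a scalar [20], and stealth black holes are known in AeST [21]. The argument above shows that this is the branch a moving body selects. Wherever $\tau$ is smooth, all ten PPN parameters on it are those of general relativity. In particular, the bounds of Section IV A do not carry over to $K_B$.

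### C. The Sun in the Galaxy

In quasistatic MOND the Galactic field distorts the phantom halo of the Sun, producing a quadrupole $Q_2$ among the planets [22]. Cassini gives $Q_2=(3\pm3)\times10^{-27}\,{\rm s^{-2}}$ [23]. Interpolating functions that fit rotation curves predict considerably more [24].

To see what AeST predicts, we describe the Galaxy by a static solution with local phantom density $\varrho_0>0$, and let the Sun move through it with $w\simeq230$ km/s. Put $\Omega^2=4\pi G\varrho_0$. On scales small compared with the Galaxy, each Fourier mode of the induced phantom density obeys (Appendix C)

$$\partial_t^2\,\delta\varrho+\Omega^2\big(\epsilon^{-1}-1\big)\delta\varrho=\Omega^2\,\delta\rho .\tag{24}$$

The free function enters only through $\epsilon$, which depends on the direction of the wave vector and lies between $K_B/2$ and 1.

Dropping the time derivative gives the quasistatic external field effect. At a distance $r$ from the Sun, however, the relevant frequency is $w/r$. The time derivative therefore dominates for $r\ll L\equiv w/\Omega$. Apart from a constant and a uniform acceleration, the anomalous potential is then

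$$\delta\Phi_{\rm anom}=\frac{GM_\odot}{L^2}\left[r+z\ln\frac{r-z}L\right],\tag{25}$$

where $z$ is measured downstream from the Sun. Neither $\mathfrak a_0$ nor the free function appears.

Even for $\varrho_0=0.1\,M_\odot/{\rm pc^3}$, about the total local density, $L\simeq3$ kpc and $GM_\odot/L^2\simeq1.4\times10^{-20}\,{\rm m/s^2}$. The Cassini limit corresponds to $4\times10^{-15}\,{\rm m/s^2}$ at Saturn, five orders of magnitude more. The same equation makes a wide binary moving through the Galactic æther Newtonian, up to corrections of order $(r/L)^2$.

The linearization fails inside the paraboloid $r-z\lesssim GM_\odot/w^2\simeq0.02$ AU. There the æther streamlines are focused and can form caustics [25]. We have not solved the theory in that region. Applying Eq. (25) to the real solar system assumes that the Sun neither carries a bound body of æther nor accumulates one there.

## VI. CONCLUSIONS

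Equations (8)–(10) give the post-Newtonian limit of the general two-derivative tensor-vector-scalar theory. They correct the known $\alpha_2$ of generalized TeVeS. They also show that luminal TeVeS cannot imitate general relativity: its $\alpha_1$ is negative, and if the linear regime reaches Saturn it lies within a factor of about four of the pulsar limit.

When the vector action is of Maxwell type, moving and static bodies have different fields. In Bekenstein's theory this replaces a constraint on the cosmological scalar by the prediction (21). In AeST the phantom density is left behind by a moving body, so solar system limits derived from the quasistatic equations cannot be applied to it. The nonlinear wake remains to be studied. So does the question of whether satellite galaxies can carry their own æther, as they must in order to display MOND behavior.

## APPENDIX A: CALCULATION OF THE PPN PARAMETERS

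The potentials are those of Ref. [8], with a factor $G_N$ included. They satisfy $\nabla^2U=-4\pi G_N\rho$, $\nabla^2\chi=-2U$ and $V_i-W_i=\dot\chi_{,i}$. In the appendices a dot on a perturbation means $\partial_t$, and a superscript $T$ marks a transverse part. The standard time-space component can be written as

$$\tilde g_{0i}=-\tfrac12(4\gamma+4+\alpha_1)V_i^T-\tfrac14(4\gamma+2+\alpha_1-2\alpha_2)\dot\chi_{,i}.\tag{A1}$$

### 1. The action to post-Newtonian order

Choose the time coordinate so that $\partial_iu_i=0$. Choose the spatial coordinates so that

$$N=e^\Phi,\qquad \tilde g_{ij}=e^{-2\Psi}\delta_{ij}+h^{TT}_{ij},\qquad \tilde g_{0i}=B_{,i}+S_i,\qquad \partial_iS_i=0,$$

where $N$ is the lapse. These conditions fix the gauge completely for decaying fields. They may therefore be imposed in the action, and the omitted equations follow from the Bianchi identities.

If $u^\mu$ is normal to the slices, the Gauss-Codazzi relation turns the bracket in Eq. (1) into

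$$f\,{}^{(3)}\!R+c_aa^2+2(b_A+f_A)a\!\cdot\!D\phi^A-Z_{AB}D\phi^A\!\cdot\!D\phi^B+P\sigma^2-\tfrac m3\theta^2-2e_A\theta\dot\phi^A+Y_{AB}\dot\phi^A\dot\phi^B.\tag{A2}$$

The fields $X^I=(\Phi,\Psi,\phi^A)$ are perturbed at $O(1)$, while $B$, $S_i$ and $u_i$ are $O(1.5)$. The part $h^{TT}_{ij}$ is $O(2)$, since it has no $O(1)$ source.

We need the action through $O(3)$. By time reversal symmetry, a cubic term containing $B$, $S_i$, $u_i$ or a time derivative is at least $O(4)$. The same holds for terms containing $h^{TT}_{ij}$, which does not mix linearly with the other fields. Three pieces remain.

The first follows from ${}^{(3)}\!R=e^{2\Psi}[4\nabla^2\Psi-2(\nabla\Psi)^2]$ and one integration by parts:

$$\mathcal L_{\rm st}=-2\,\mathcal G_{IJ}\nabla X^I\!\cdot\!\nabla X^J,\qquad
\mathcal G=e^{\Phi-\Psi}\begin{pmatrix}-c_a/2&f&-(b_B+f_B)/2\\ f&-f&f_B\\ -(b_A+f_A)/2&f_A&Z_{AB}/2\end{pmatrix}.\tag{A3}$$

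We treat $\mathcal G$ as a metric on field space, as is done for multiscalar theories [26].

For the second, put $y=\nabla^2B$. Then $\theta=-3\dot\Psi-y$, and the scalar part of $\sigma^2$ integrates to $\frac23y^2$, so

$$\mathcal L_{\rm kin}=\tfrac23Py^2-\tfrac m3\theta^2-2e_A\theta\dot\phi^A+Y_{AB}\dot\phi^A\dot\phi^B .\tag{A4}$$

The transverse fields contribute $\partial_{(i}(u-S)_{j)}$ to the shear and $\partial_{[i}u_{j]}$ to the twist. The third piece is

$$\mathcal L_V=c_a\dot u_i^2+\tfrac12\big[f(\partial_iS_j)^2-c_\sigma(\partial_iu_j-\partial_iS_j)^2-c_\omega(\partial_iu_j)^2\big].\tag{A5}$$

Its first term is $O(4)$ and will be needed only for waves.

All three pieces carry the prefactor $1/16\pi G$. The matter action varies as

$$\delta S_m=\int\Big[-e^{\Phi-3\Psi}(\mathcal E\,\delta\Phi+\mathcal S\,\delta\Psi)+\rho v^i\,\delta\tilde g_{0i}\Big]d^4x,$$

with $\mathcal E=\rho(1+\Pi+v^2)$ and $\mathcal S=\rho v^2+3p$.

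### 2. $\tilde g_{00}$ and $\tilde g_{ij}$ to $O(1)$

Let $\Gamma$ be the connection of $\mathcal G$. Varying $X^I$ gives

$$4\mathcal G_{IJ}\big(\nabla^2X^J+\Gamma^J_{KL}\nabla X^K\!\cdot\!\nabla X^L\big)+\frac{\delta\mathcal L_{\rm kin}}{\delta X^I}=16\pi G\,e^{\Phi-3\Psi}(\mathcal E,\mathcal S,0)_I .\tag{A6}$$

Put $n^I=(1,\gamma,q^A)$, with $q^A$ and $\gamma$ from Eqs. (6) and (8). Direct multiplication shows that $\mathcal G_{IJ}n^J=e^{\Phi-\Psi}(\kappa,0,0)_I$. Hence

$$\mathcal G^{\Phi I}=e^{\Psi-\Phi}\,n^I/\kappa\tag{A7}$$

at every point of field space. To $O(1)$ the solution of Eq. (A6) is therefore $\delta X^I=-n^IU$, with $G_N=G/\kappa$. In particular $\tilde g_{ij}=(1+2\gamma U)\delta_{ij}$.

### 3. $\tilde g_{0i}$ to $O(1.5)$

The transverse equations are

$$c_\sigma(u_i-S_i)+c_\omega u_i=0,\qquad \nabla^2\big[fS_i+c_\sigma(u_i-S_i)\big]=16\pi G(\rho v^i)^T .$$

They give $S_i=-4\kappa(c_\sigma+c_\omega)V_i^T/\mathcal D$. Comparison with Eq. (A1) yields Eq. (9).

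By the continuity equation, $B$ couples to matter through $B\dot\rho$. Its equation is $\partial\mathcal L_{\rm kin}/\partial y=4\kappa\dot U$. Inserting $\theta=3\gamma\dot U-y$ and $\dot\phi^A=-q^A\dot U$, we find

$$c_0\,y=\mathcal C\,\dot U .\tag{A8}$$

For $c_0=0$ and $\dot U\ne0$ this forces $\mathcal C=0$.

### 4. $\tilde g_{00}$ to $O(2)$

Contract Eq. (A6) with Eq. (A7):

$$\nabla^2\Phi+\Gamma^\Phi_{KL}n^Kn^L(\nabla U)^2=4\pi G_N(\phi)\,e^{-2\Psi}(\mathcal E+\gamma\mathcal S)-\frac{n^I}{4\kappa}\frac{\delta\mathcal L_{\rm kin}}{\delta X^I}.\tag{A9}$$

The connection term can be found without computing $\Gamma$. In field space, the coordinate $\Phi$ has gradient $\mathcal G^{\Phi\Phi}n^I$, of squared norm $\mathcal G^{\Phi\Phi}$, and Hessian $-\Gamma^\Phi_{KL}$. The Hessian evaluated twice on the gradient is half the derivative of the squared norm along the gradient. Therefore

$$\Gamma^\Phi_{KL}n^Kn^L=-\tfrac12n^I\partial_I\ln\mathcal G^{\Phi\Phi}=-\tfrac12\big(\gamma-1+q^A\partial_A\ln G_N\big)=-2(\beta-1),$$

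with $\beta$ as in Eq. (8). It follows also that $G_N(\phi)=G_N[1-(4\beta-\gamma-3)U]$.

From Eq. (A4),

$$n^I\frac{\delta\mathcal L_{\rm kin}}{\delta X^I}=2\mathcal K_0\ddot U+2(\mathcal C+2\kappa)\dot y,\qquad \mathcal K_0=-3m\gamma^2+6\gamma e_Aq^A+Y_{AB}q^Aq^B .$$

Using Eq. (A8) and $(\nabla U)^2=\nabla^2(\tfrac12U^2-\Phi_2)$, we integrate Eq. (A9) to

$$
\begin{aligned}
\Phi+\dot B={}&-U+(\beta-1)U^2-(1+\gamma)\Phi_1-(3\gamma-2\beta+1)\Phi_2\\
&-\Phi_3-3\gamma\Phi_4+\frac{\mathcal K}{4\kappa}\ddot\chi,\qquad \mathcal K=\mathcal K_0+\frac{\mathcal C^2}{c_0}.
\end{aligned}\tag{A10}
$$

If $c_0=\mathcal C=0$, then $y$ is undetermined, but Eq. (A10) holds for any $y$ with $\mathcal K=\mathcal K_0$.

An $O(1.5)$ change of the time coordinate leaves $\Phi+\dot B$ unchanged. The standard gauge is reached by making $B=\mathcal K\dot\chi/4\kappa$. Then $\tilde g_{00}=-e^{2\Phi}$ has the PPN form, with $\xi=\alpha_3=\zeta_i=0$. Comparison with Eq. (A1) gives $\mathcal K=-\kappa(4\gamma+2+\alpha_1-2\alpha_2)$, which is Eq. (10).

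## APPENDIX B: TeVeS IN THE PHYSICAL METRIC

### 1. The couplings

In the Einstein metric, $F^2=4\omega^2-2a^2$ and $S^2=4\sigma^2+\frac43\theta^2-2a^2$. The vector couplings in that metric are thus $(c_\sigma,c_\omega,c_\theta,c_a)=(2K_+,\,2K,\,2K_++3K_2,\,K_a)$.

The map (2) is algebraic, so the transformed action again has the form (1). Every coefficient except $c_\omega$ can be read from twist-free configurations. For these, the Einstein lapse and spatial metric are $e^{-\phi}$ and $e^{2\phi}$ times the physical ones. In Eq. (A2) the volume element is multiplied by $e^{2\phi}$, and

$$\sigma^2\to e^{2\phi}\sigma^2,\qquad \theta\to e^\phi(\theta+3\dot\phi),\qquad a^2\to e^{-2\phi}(a-D\phi)^2,$$

$${}^{(3)}\!R\to e^{-2\phi}\big[{}^{(3)}\!R-4D^2\phi-2(D\phi)^2\big].$$

The term $-4D^2\phi$ integrates by parts to $4a\cdot D\phi$. This gives Eq. (12), apart from $c_\omega$.

For $c_\omega$, take $\phi$ constant and put $u^i=u_i-S_i$. The bracket in Eq. (A5) becomes

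$$(1-c_\sigma)(\partial u^i)^2-2\,\partial u^i\,\partial u_i+(1-c_\omega)(\partial u_i)^2 .$$

Einstein and physical Cartesian coordinates are related by $t\to e^{-\phi}t$ and $\mathbf x\to e^\phi\mathbf x$. The velocity $u^i$ is then multiplied by $e^{2\phi}$ and the slope $u_i$ by $e^{-2\phi}$, while $d^4x\,\partial^2$ is unchanged. Hence $1-c_\omega=(1-2K)/E$.

In evaluating Eq. (10) we use $\mathcal C=\kappa(m/\kappa_a-2)$, $\mathcal K_0=-3m\kappa^2/\kappa_a^2+2\kappa\nu Eq$ and $3c_0=m-2P$. The result is Eq. (15).

### 2. Linear modes

The quadratic parts of Eqs. (A3)–(A5) hold at all frequencies. With $\hat\Phi=\Phi-\delta\phi$ and $\hat\Psi=\Psi-\delta\phi$, the spin-0 part is

$$2(\nabla\hat\Psi)^2-4\nabla\hat\Phi\!\cdot\!\nabla\hat\Psi+K_a(\nabla\hat\Phi)^2+\tfrac23Py^2-\tfrac m3\big(3\dot{\hat\Psi}+y\big)^2-\frac{8\pi}k\big[(\nabla\delta\phi)^2-\nu E\,\delta\dot\phi^2\big].\tag{B1}$$

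In vacuum, eliminating $\hat\Phi$ and $y$ leaves $(2Pm/c_0)\dot{\hat\Psi}^2-(4\kappa_a/K_a)(\nabla\hat\Psi)^2$, together with the $\delta\phi$ term. Eliminating $S_i$ from Eq. (A5) leaves $K_a\dot u_i^2-(\mathcal D/2P)(\partial_iu_j)^2$. The tensor Lagrangian is proportional to $P\dot h^2-(\nabla h)^2$. These expressions give the speeds and positivity conditions quoted in Section IV A.

### 3. Moving sources in Bekenstein's theory

Now $P=E$ and $m=2E$. For a conserved source put $\rho=T^{00}$ and $\mathcal S=T^{ii}$, and define $\nabla^2\mathcal U=-4\pi G\rho$ and $\nabla^2\mathcal T=-4\pi G\mathcal S$. Varying $B$, $\hat\Phi$, $\hat\Psi$ and $\delta\phi$ gives

$$\partial_t\big(E\hat\Psi+\mathcal U\big)=0,\qquad K\hat\Phi=2\big(\hat\Psi+\mathcal U\big),$$

$$\nabla^2\big(\hat\Psi-\hat\Phi-\mathcal T\big)=E\big(3\ddot{\hat\Psi}+\dot y\big),\qquad \big(\nabla^2-2E\partial_t^2\big)\delta\phi=kG(\rho+\mathcal S).$$

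If the field travels with the source and vanishes upstream, the first equation gives $\hat\Psi=-\mathcal U/E$. The next two then determine $\hat\Phi$ and $\dot B$. The gauge invariant potentials are

$$\Psi=\delta\phi-\frac{\mathcal U}E,\qquad \Phi+\dot B=\delta\phi-\Big[\frac1{E^2}-\frac2K\Big(1-\frac1E\Big)^2\Big]\mathcal U-\frac{\mathcal T-3\nabla^{-2}\ddot{\mathcal U}}E .\tag{B2}$$

At leading order in velocities $\delta\phi=-k\,\mathcal U/4\pi$, and Eqs. (20) and (21) follow. Since $\dot B$ is of order $U$, the æther velocity $-\nabla B$ is of order $U/w$.

For $E=1$ put $q_w=k/(4\pi+k)$. Then $S_i=-4(1-q_w)V_i^T$, and the coefficient of $\ddot\chi$ in $\Phi+\dot B$ is $-\frac32(1-q_w)+q_w$. Equation (A1) gives $\alpha_1=-8q_w$ and $\alpha_2=q_w$.

## APPENDIX C: SLOW MOTION LIMIT OF AeST

We use the Newtonian gauge and allow the æther a velocity of $O(0.5)$. We consider scales shorter than the lengths associated with $\mathcal Q_0$ [7,27].

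A twist of $O(0.5)$ would dominate the action, so at leading order the velocity is a gradient $\nabla\psi$. The acceleration of the æther is $\nabla\Xi$, where

$$\Xi=\Phi+\dot\psi+\tfrac12(\nabla\psi)^2 .$$

Write $\phi=\mathcal Q_0(t-\psi)+\varphi$, so that $D_i\phi=\partial_i\varphi$, and put $\mathcal F(\mathcal Y,\mathcal Q_0)=(2-K_B)\mathcal J(\mathcal Y)$. The added terms do not contain $\Psi$ at this order, so $\Psi=\Phi$. The Lagrangian, multiplied by $16\pi G$, is

$$-2(\nabla\Phi)^2-16\pi G\rho\Phi+K_B(\nabla\Xi)^2+(2-K_B)\big[2\nabla\Xi\!\cdot\!\nabla\varphi-(\nabla\varphi)^2-\mathcal J\big].$$

Define $8\pi G\varrho=\nabla^2[K_B\Xi+(2-K_B)\varphi]$. Varying $\Phi$, $\psi$ and $\varphi$ gives

$$\nabla^2\Phi=4\pi G(\rho+\varrho),\qquad \dot\varrho+\nabla\!\cdot\!(\varrho\nabla\psi)=0,\qquad \nabla^2\Xi=\nabla\!\cdot\!\big[(1+\mathcal J')\nabla\varphi\big].\tag{C1}$$

This system has the structure that Flanagan found for khronon theory [13]. For $\psi=0$ it reduces to the quasistatic equations of Ref. [7].

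Perturb a static solution, treating its coefficients as locally constant. For a wave vector in the direction $\mathbf n$, the last equation gives

$$\delta\Xi=(1+J)\,\delta\varphi,\qquad J=\mathcal J'+2\mathcal J''(\mathbf n\!\cdot\!\nabla\varphi_0)^2 .$$

Ellipticity of the static equations requires $J>0$. It follows that

$$4\pi G\,\delta\varrho=\epsilon\,\nabla^2\delta\Xi,\qquad \epsilon=\frac{K_B}2+\frac{1-K_B/2}{1+J}.$$

The continuity equation and $\dot\psi=\delta\Xi-\delta\Phi$ give $\delta\ddot\varrho=-\varrho_0\nabla^2(\delta\Xi-\delta\Phi)$. With the Poisson equation, this is Eq. (24).

Put $\Omega_{\mathbf n}^2=\Omega^2(\epsilon^{-1}-1)$. The retarded solution is

$$\delta\varrho(t)=\Omega^2\int_0^\infty\frac{\sin\Omega_{\mathbf n}s}{\Omega_{\mathbf n}}\,\delta\rho(t-s)\,ds .$$

The contribution from delay $s$ is centered a distance $ws$ behind the Sun. Its tidal field near the Sun falls as $ds/s^2$, so the integral is dominated by $s\sim r/w$, where $\sin(\Omega_{\mathbf n}s)/\Omega_{\mathbf n}\simeq s$. At fixed $\epsilon$, the remainder is smaller by a factor of order $r/L$.

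At leading order $\delta\varrho$ is thus a line of density $M_\odot z/L^2$ along $z>0$. Its potential follows from

$$\int_0^\Lambda\frac{z'\,dz'}{|\mathbf x-z'\hat{\mathbf z}|}=\Lambda-z-r+z\ln\frac{2\Lambda}{r-z}+O(r^2/\Lambda).$$

Discarding the terms that are constant or linear in $\mathbf x$ gives Eq. (25).

Finally, $\nabla\delta\Xi$ is of order $GM_\odot/L^2$, up to a logarithm. This is far below the Galactic acceleration. Linearizing $\mathcal J$ is therefore consistent even where the Sun's Newtonian field greatly exceeds $\mathfrak a_0$.
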